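\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bt}{\bm{\tau}}

\begin{document}

\title{Common randomized measurements with exponentially fewer settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Common randomized measurements use a classical approximation $\sigma$ of a quantum state $\rho$ to suppress the error caused by a finite number of measurement settings. For general observables and single-qubit measurements on $N$ qubits, the known variance bound is proportional to $3^N\|\rho-\sigma\|_2^2$. We lower $3^N$ to $(4/3)^N$ without increasing the shot-noise term. Our estimator is unbiased and uses local Haar-random settings, chosen without knowledge of the observable. A variant reaches $\kappa^N$ with $\kappa\approx1.29$, and we prove that no post-processing of such data achieves a smaller base. Correlating the settings gives $(N+1)(75/64)^N$, at the price of more shots. For multi-copy observables we bound the variance at all orders. The base is $9/5$ for any prior, and $4/3$ to leading order in the error of the prior.
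\end{abstract}

\maketitle

{\it Introduction---}
Randomized measurements (RMs) and classical shadows allow one to acquire data first and to choose the observables afterwards~\cite{huang,toolbox}. An RM experiment has two costs: the number $N_U$ of measurement settings and the number $N_M$ of shots per setting~\cite{zhou,helsen}. Changing the setting is often the slow step.

Vermersch \emph{et al.}~\cite{crm} introduced common randomized measurements (CRM) to reduce $N_U$ with the help of a prior $\sigma$. Consider a multi-copy observable (MCO) $\tr(O\rho^{\otimes n})$ supported on a set $A$ of $N_A$ qubits, and let $\Delta=\rho_A-\sigma_A$ be the difference of the reduced states. For random Pauli settings, their main result is
\begin{equation}
\Var[\hat O]\le\frac{n^2\|O^{(1)}\|_2^2}{N_U}
\Big(3^{N_A}\|\Delta\|_2^2+\frac{2^{N_A}}{N_M}\Big)+\mathcal O(N_U^{-2}).
\label{eq:old}
\end{equation}
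Here $\|\cdot\|_2$ is the Hilbert-Schmidt norm on $A$, and $O^{(1)}$ is the linearization of $O$ at $\rho$, defined below. We call the two leading contributions the setting term and the shot-noise term. Additional shots do not reduce the setting term.

Yang \emph{et al.}~\cite{yang} removed the exponential factors with global Clifford or 4-design unitaries, which require entangling gates. For local Haar settings, Huang, Wang and Xu~\cite{hwx} bounded the second moment behind the setting term by $(4/3)^{N_A}$ when both of its arguments are density matrices. For $n=1$, splitting into positive and negative parts turns this into $(4/3)^{N_A}\|O\|_1^2\|\Delta\|_1^2$. This is effective at low rank, but each squared trace norm can exceed the squared Hilbert-Schmidt norm by $2^{N_A}$. For positive observables, Acharya \emph{et al.}~\cite{acharya} lowered the base of the shot-noise term from $2$ to about $1.955$.

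In this work, we lower the base of the setting term for arbitrary observables and priors, in the norms of Eq.~\eqref{eq:old}, and determine its optimal value for independent local Haar settings.

The mechanism is already visible for one qubit. Suppose we want the $z$ component of a vector $\bm\delta\in\mathbb R^3$ and observe $\bu\cdot\bm\delta$ for a random unit vector $\bu$. Standard shadows multiply this number by $3u_z$. For $|\bm\delta|=1$, the second moment is $9/5$ if $\bm\delta$ points along $z$, and $3/5$ if it is transverse. The weight $2\,\mathrm{sgn}(u_z)$ is also unbiased, and gives $4/3$ in every direction. A many-body observable, however, has in general no preferred axis on a given qubit. We show that suitable axes can be found qubit by qubit, in such a way that the single-qubit gains multiply without loss.

The freedom to change the shadow inversion, or dual frame, has been used before to optimize single-shot variances, also in an observable-dependent way~\cite{innocenti,fischer,malmi,caprotti}. Sign weights are known for unstructured random projections~\cite{li}. Our contributions are the sequential construction, its guarantees for all observables, and the matching lower bounds. Proofs are given in the supplemental material (Apps.~A--E).

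{\it Randomized measurements \& CRM shadows---}
We discard the outcomes outside $A$ and regard all operators as acting on $A$. A setting $U$ assigns a unit vector $\bu_i\in\mathbb R^3$ to each qubit. One measures $\bu_i\cdot\bt$, where $\bt=(X,Y,Z)$, and obtains outcomes $s_i=\pm1$ with probabilities
\begin{equation}
P_\rho(\s|U)=\tr\Big[\rho\bigotimes_i\frac{I+s_i\bu_i\cdot\bt}{2}\Big].
\end{equation}
Unless stated otherwise, all axes are independent and uniform on the sphere. These are the local Haar settings used, for instance, in Ref.~\cite{brydges}. We write $\widehat P_\rho(\s|U)$ for the frequencies observed in $N_M$ shots. The prior $\sigma$ may be any Hermitian operator.

Given a \emph{dual vector} $\bb_i$ for each qubit, we form the shadow
\begin{equation}
\sigma+\sum_\s\big[\widehat P_\rho(\s|U)-P_\sigma(\s|U)\big]
\bigotimes_i\frac{I+s_i\bb_i\cdot\bt}{2}.
\label{eq:shadow}
\end{equation}
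The choice $\bb_i=3\bu_i$ gives the CRM shadows of Ref.~\cite{crm}, which we denote by $\hat\rho^{(r)}_\sigma$, $r=1,\dots,N_U$.

{\it Guided CRM shadows---}
Our dual vectors depend on two inputs. The first is a Hermitian operator $Q$, which we call the guide. The second is a \emph{profile}, by which we mean a bounded odd function $g$ on $[-1,1]$ with $\int_0^1xg(x)\,dx=1$.

We start from the tensor $q_{\mu_1\mu_2\dots}=2^{-N_A/2}\tr[Q\bigotimes_i\tau_{\mu_i}]$, where $\tau_0=I$, and sweep through the qubits. At qubit $i$, let $q_0,\dots,q_3$ be the four slices of the current tensor obtained by fixing its $i$th index.

(i) Find an orthonormal eigenbasis $\be_1,\be_2,\be_3$ of the $3\times3$ Gram matrix $\omega_{\mu\nu}=\langle q_\mu,q_\nu\rangle$, $\mu,\nu=1,2,3$. Degeneracies are resolved by any fixed measurable rule.

(ii) Set
\begin{equation}
\bb_i=\sum_{a=1}^3g(\bu_i\cdot\be_a)\,\be_a .
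\label{eq:dual}
\end{equation}

(iii) Replace the four slices by the two slices $q_0$ and $3^{-1/2}\sum_{\mu=1}^3(\bb_i)_\mu q_\mu$.

Inserting these vectors into Eq.~\eqref{eq:shadow} defines the \emph{guided shadows} $\hat\rho^{(r)}_{\sigma,Q}$. The eigenbasis at qubit $i$ depends only on $Q$ and on the earlier axes. As a result, $\E[\hat\rho^{(r)}_{\sigma,Q}]=\rho$ for every guide and every prior.

The guide enters only in post-processing, so one data set serves all observables. If $Q$ is a matrix product operator of bond dimension $\chi$, the Gram matrices follow from the usual left and right environments, and the sweep takes $\mathcal O(N_A\chi^3)$ operations per setting. Each snapshot remains a product operator, so the remaining contractions are those of standard CRM.

{\it Estimation of single-copy observables---}
For $n=1$ we take $Q=O$ and $\hat O=N_U^{-1}\sum_r\tr(O\hat\rho^{(r)}_{\sigma,O})$. We show in App.~A that, for all Hermitian $O,\sigma$ and all states $\rho$,
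\begin{equation}
\Var[\hat O]\le\frac{\|O\|_2^2}{N_U}\,\gamma_g,\qquad
\gamma_g=\alpha^{N_A}\|\Delta\|_2^2+\frac{\beta^{N_A}}{N_M}.
\label{eq:main}
\end{equation}
The bases are fixed by $L=\int_0^1x^2g^2dx$ and $G=\int_0^1g^2dx$:
\begin{equation}
\begin{split}
\alpha&=\max\{L,(G-L)/2\},\\
\beta&=\tfrac14\Big[1+G+\sqrt{(G-1)^2+4}\Big].
\end{split}
\label{eq:ab}
\end{equation}
Table~\ref{tab} lists their values for the profiles $g_\lambda(x)\propto x/(x^2+\lambda^2)$, computed in App.~B. For $\lambda=0.46$ we obtain our central result,
\begin{equation}
\Var[\hat O]\le\frac{\|O\|_2^2}{N_U}
\Big[\Big(\frac43\Big)^{N_A}\|\Delta\|_2^2+\frac{2^{N_A}}{N_M}\Big].
\label{eq:43}
\end{equation}
The setting term is smaller than in Eq.~\eqref{eq:old} by a factor $(9/4)^{N_A}$, and the shot-noise term is the same. The smallest value of $\alpha$ is
\begin{equation}
\kappa=\max_{\lambda>0}\frac{1}{(1+3\lambda^2)[1-\lambda\arctan(1/\lambda)]},
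\label{eq:kappa}
\end{equation}
with $1.289<\kappa<1.293$. It is attained by $g_\lambda$ at the maximizer $\lambda_*$.

\begin{table}
\caption{Bases of the setting term ($\alpha$) and of the shot-noise term ($\beta$). Decimal values are rounded up.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Settings & Profile & $\alpha$ & $\beta$\\ \hline
Pauli, Ref.~\cite{crm} & $3x$ & $3$ & $2$\\
Local Haar & $3x$ & $9/5$ & $1+1/\sqrt2$\\
Local Haar & $g_{0.5}$ & $1.353$ & $1.947$\\
Local Haar & $g_{0.46}$ & $1.330$ & $1.993$\\
Local Haar & $g_{\lambda_*}$ & $\kappa$ & $2.10$
\end{tabular}
\end{ruledtabular}
\end{table}

{\it Estimation of MCOs with guided shadows---}
Let $O_{\rm sym}$ be the average of $O$ over permutations of the $n$ copies, assumed Hermitian, and let
\begin{equation}
O^{(k)}=\tr_{k+1,\dots,n}\big[O_{\rm sym}\,(I^{\otimes k}\otimes\rho^{\otimes(n-k)})\big].
\end{equation}
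As in Refs.~\cite{rath,crm}, we average the $\hat\rho_\sigma^{(r)}$ within $m\ge n$ equal batches. The estimator $\hat O_{\rm CRM}$ is the mean of $\tr[O\,\hat\rho_\sigma^{[j_1]}\otimes\dots\otimes\hat\rho_\sigma^{[j_n]}]$ over all $n$-tuples of distinct batches. We add to it a correction of zero mean, built from the same data:
\begin{equation}
\hat O=\hat O_{\rm CRM}+\frac{n}{N_U}\sum_r
\tr\big[Q\big(\hat\rho^{(r)}_{\sigma,Q}-\hat\rho^{(r)}_\sigma\big)\big].
\label{eq:mcoest}
\end{equation}
For any guide chosen independently of the data, $\hat O$ is unbiased and satisfies (App.~C)
\begin{align}
\Var[\hat O]\le{}&\frac{n^2}{N_U}
\Big(\sqrt{\gamma_g}\,\|Q\|_2+\sqrt{\gamma_0}\,\|O^{(1)}-Q\|_2\Big)^2\nonumber\\
&+\sum_{k=2}^n\frac{\binom nk^2}{\binom mk}
\Big(\frac{m\gamma_0}{N_U}\Big)^k\|O^{(k)}\|_2^2 ,
\label{eq:mco}
\end{align}
where $\gamma_0=(9/5)^{N_A}\|\Delta\|_2^2+(1+1/\sqrt2)^{N_A}/N_M$.

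Already for $Q=0$, this lowers both bases of Eq.~\eqref{eq:old} for every MCO and every prior, and it makes the remainder explicit. The natural guide is $O^{(1)}$ evaluated at $\sigma$ instead of $\rho$. The mismatch $\|O^{(1)}-Q\|_2$ is then $\mathcal O(\|\Delta\|_2)$. Thus, to leading order in the error of the prior, the $1/N_U$ term is that of Eq.~\eqref{eq:old} with $3$ replaced by $4/3$.

{\it Optimality---}
We now take $N_A=N$, a full-rank state $\sigma$, and exact outcome probabilities ($N_M=\infty$). First, let the settings be drawn independently from \emph{any} distribution of product bases. Consider averages of single-setting estimators
\begin{equation}
\tr(O\sigma)+\sum_\s\big[P_\rho(\s|U)-P_\sigma(\s|U)\big]h_O(\s,U),
\label{eq:class}
\end{equation}
with arbitrary real weights $h_O$ that are unbiased for all $\rho$. We show in App.~D that there are always $O\ne0$ and $\rho\neq\sigma$ with
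\begin{equation}
\Var[\hat O]\ge\frac{c^N-1}{N_U}\,\|O\|_2^2\,\|\Delta\|_2^2,
\label{eq:low1}
\end{equation}
where
\begin{equation*}
c=\begin{cases}
3&\text{if only Pauli axes are used,}\\
9/5&\text{if $h_O$ is linear in $O$,}\\
\kappa&\text{in all cases.}
\end{cases}
\end{equation*}
Each value is attained in Table~\ref{tab}. Both of our changes to the protocol of Ref.~\cite{crm} are therefore necessary: one has to leave the Pauli ensemble, and the shadows have to depend on the observable.

Second, for independent local Haar settings, biased or nonlinear processing of the whole data set does not help. Let $\eta>0$ be at most the smallest eigenvalue of $\sigma$, let $0.96^N\le\epsilon\le1/4$, and take $O=2^{-N/2}Z^{\otimes N}$. Suppose that an arbitrary estimator has error at most $\epsilon\eta$, with probability at least $2/3$, for every state with $\|\Delta\|_2\le\eta$. Then (App.~D)
\begin{equation}
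N_U>10^{-4}\,\kappa^N/\epsilon^2 .
\label{eq:low2}
\end{equation}
By Eq.~\eqref{eq:main} and Chebyshev's inequality, $\lceil3\kappa^N/\epsilon^2\rceil$ settings suffice for any $O$ with $\|O\|_2=1$. The worst-case number of settings in this range of $\epsilon$ is thus $\Theta(\kappa^N/\epsilon^2)$.

{\it Correlated settings---}
These lower bounds assume independent settings, and this assumption matters. In App.~E we draw the settings in groups of $\ell>N_A$, still without knowledge of $O$. A discrete Fourier transform over a group emulates a measurement along \emph{complex} axes. For single-copy observables and $N_U$ a multiple of $\ell$, a guided sweep then gives an unbiased estimator with
\begin{equation}
\Var[\hat O]\le\frac{\|O\|_2^2}{N_U}
\Big[\ell\Big(\frac{75}{64}\Big)^{N_A}\|\Delta\|_2^2+\frac{3.6^{N_A}}{N_M}\Big].
\label{eq:corr}
\end{equation}
With $\ell=N_A+1$, the base of the setting term drops to $75/64\approx1.17$, while the shot-noise term grows. The Fourier step is modeled on the decomposition of GHZ witnesses into few settings~\cite{guhne}. The advantage of complex over real product vectors is known from Kronecker trace estimation~\cite{meyer}, where the base $9/5$ also arises for real unit vectors in three dimensions.

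{\it Example 1: Trace moments---}
The moments $p_n=\tr(\rho_A^n)$ determine R\'enyi entropies and polynomial approximations of the von Neumann entropy. Here $O^{(1)}=\rho_A^{n-1}$~\cite{crm}. If $\sigma$ is a state, the guide $Q=\sigma_A^{n-1}$ has $\|Q\|_2\le1$ and mismatch at most $(n-1)\|\Delta\|_2$ in Eq.~\eqref{eq:mco}. For an accurate prior, one can also drop the higher orders and use
$\hat p_n=\tr(\sigma_A^n)+(n/N_U)\sum_r\tr[Q(\hat\rho^{(r)}_{\sigma,Q}-\sigma_A)]$.
This estimator is biased, but its total error obeys (App.~C)
\begin{equation}
\E[(\hat p_n-p_n)^2]\le\frac{n^2\gamma_g}{N_U}+\binom n2^2\|\Delta\|_2^4 .
\label{eq:pn}
\end{equation}

{\it Example 2: Fidelity estimation---}
Let $O=\sigma=|\psi\rangle\langle\psi|$ be any pure target on $N$ qubits, and let $\mathcal F=\langle\psi|\rho|\psi\rangle$. Then $\|\Delta\|_2^2\le2(1-\mathcal F)$. With enough shots, $\mathcal O(1+\kappa^N(1-\mathcal F)/\epsilon^2)$ settings therefore give $\mathcal F$ with standard error $\epsilon$. This lowers the base $4/3$ that follows from the bound of Ref.~\cite{hwx} quoted above, and Eq.~\eqref{eq:corr} lowers it further.

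With uniformly random Pauli settings, every estimator needs $\Omega((3/2)^N)$ settings in the worst case. Indeed, the orthogonal states $(|0\dots0\rangle\pm|1\dots1\rangle)/\sqrt2$ have the same statistics whenever some qubit is measured along $Z$.

{\it Conclusion and outlook---}
Guiding the shadow inversion by the observable reduces the worst-case number of CRM settings exponentially. It needs no entangling gates and applies to existing local Haar data. The guarantees still involve exponentially many shots. They are also worst-case statements: for a single Pauli string, the specialized bound of Ref.~\cite{crm} can be better. The optimal base for arbitrarily correlated settings remains open, as does the optimal base for low-rank observables.

\clearpage
\onecolumngrid
\appendix

\begin{center}
{\large\textbf{Supplemental Material}}
\end{center}

We work on the subsystem $A$ throughout and write $N$ for $N_A$. Operators are identified with their coefficient tensors in the orthonormal basis $2^{-N/2}\bigotimes_i\tau_{\mu_i}$. The tensors of $Q$ and $\Delta$ are $q$ and $\delta$, with Euclidean norms $|q|=\|Q\|_2$ and $|\delta|=\|\Delta\|_2$.

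\section{Statistical analysis of guided shadows}

In this appendix, we show that guided shadows are unbiased and derive Eq.~\eqref{eq:main}.

\subsection{Single-qubit averages and variance decomposition}

Fix an orthonormal basis $\be_a$. Let $\bu$ be uniform on the sphere, write $u_a=\bu\cdot\be_a$, and let $\bb=\sum_ag(u_a)\be_a$. Each $u_a$ is uniform on $[-1,1]$. The law of $(u_1,u_2,u_3)$ is invariant under permutations and under individual sign changes, and $g$ is odd. Hence the following matrices are diagonal in the basis $\be_a$, and
\begin{gather}
\E[\bb\bu^T]=I,\qquad \E[\bb\bb^T]=G\,I,\label{eq:mom}\\
\E[g(u_a)^2\bu\bu^T]=L\,\be_a\be_a^T+\frac{G-L}{2}\,(I-\be_a\be_a^T)\preceq\alpha I .\label{eq:mom2}
\end{gather}
The trace of Eq.~\eqref{eq:mom2} gives $G\le3\alpha$. The Cauchy-Schwarz inequality gives $1=(\int_0^1xg\,dx)^2\le G/3$. Thus
\begin{equation}
1\le G/3\le\alpha .\label{eq:order}
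\end{equation}

Let $\E_i$ denote the expectation conditioned on $\bu_1,\dots,\bu_{i-1}$. These axes fix the eigenbasis at qubit $i$, so Eqs.~\eqref{eq:mom} and \eqref{eq:mom2} hold for $(\bu_i,\bb_i)$ under $\E_i$.

For a single-qubit operator $W$,
\begin{equation}
\sum_{s=\pm1}\tr\Big[W\frac{I+s\,\bu\cdot\bt}{2}\Big]\frac{I+s\,\bb\cdot\bt}{2}
=\frac{\tr(W)\,I+\tr(W\bu\cdot\bt)\,\bb\cdot\bt}{2}.
\end{equation}
In the Pauli basis this map is the $4\times4$ matrix $1\oplus\bb\bu^T$. At fixed $U$, the shadow \eqref{eq:shadow} therefore has mean $\sigma+T(\Delta)$, where
\begin{equation}
T=\bigotimes_{i=1}^N\big(1\oplus\bb_i\bu_i^T\big).\label{eq:T}
\end{equation}
Applying $\E_N,\dots,\E_1$ in this order gives $\E[T]=I$. This proves that the shadow is unbiased.

Put $h(\s)=\tr[Q\bigotimes_i(I+s_i\bb_i\cdot\bt)/2]$. The shots are independent given $U$, so the law of total variance yields
\begin{equation}
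\Var\big[\tr(Q\hat\rho_{\sigma,Q})\big]\le
\E\big[\tr[Q\,T(\Delta)]^2\big]+\frac1{N_M}\,\E\Big[\sum_\s P_\rho(\s|U)\,|h(\s)|^2\Big].
\label{eq:total}
\end{equation}

\subsection{The setting term}

We factorize $1\oplus\bb_i\bu_i^T=B_i^TC_i$ with the $2\times4$ matrices $B_i=1\oplus\bb_i^T/\sqrt3$ and $C_i=1\oplus\sqrt3\,\bu_i^T$. Starting from $q^{(0)}=q$ and $\delta^{(0)}=\delta$, let $q^{(i)}=B_iq^{(i-1)}$ and $\delta^{(i)}=C_i\delta^{(i-1)}$, where the matrices act on the $i$th index. The $q^{(i)}$ are exactly the tensors produced by step (iii) of the sweep. Moreover,
\begin{equation}
\tr[Q\,T(\Delta)]^2=\langle q^{(N)},\delta^{(N)}\rangle^2\le|q^{(N)}|^2\,|\delta^{(N)}|^2 .
\label{eq:cs}
\end{equation}

Let $\omega$ be the Gram matrix of step (i) at qubit $i$, with eigenvalues $\omega_1,\omega_2,\omega_3\ge0$. Let $\omega_0$ be the squared norm of the slice $\mu=0$ of $q^{(i-1)}$. Define $\omega'$ and $\omega'_0$ in the same way from $\delta^{(i-1)}$. All these quantities are fixed under $\E_i$. Since the $\be_a$ diagonalize $\omega$,
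\begin{equation}
|q^{(i)}|^2=\omega_0+\frac13\,\bb_i^T\omega\,\bb_i=\omega_0+\frac13\sum_{a=1}^3\omega_a\,g(\bu_i\cdot\be_a)^2,
\qquad
|\delta^{(i)}|^2=\omega_0'+3\,\bu_i^T\omega'\bu_i .
\end{equation}
This is the only place where the choice of basis is used. We multiply the two expressions and apply $\E_i[\bu_i\bu_i^T]=I/3$, Eq.~\eqref{eq:mom2} with $\omega'\succeq0$, and Eq.~\eqref{eq:order}:
\begin{align}
\E_i\big[|q^{(i)}|^2|\delta^{(i)}|^2\big]
&\le\omega_0\omega_0'+\omega_0\tr\,\omega'+\frac G3\,\omega_0'\tr\,\omega+\alpha\,\tr\,\omega\;\tr\,\omega'\nonumber\\
&\le\alpha\,(\omega_0+\tr\,\omega)(\omega_0'+\tr\,\omega')
=\alpha\,|q^{(i-1)}|^2|\delta^{(i-1)}|^2 .
\end{align}
Iterating from $i=N$ down to $i=1$ in Eq.~\eqref{eq:cs} gives
\begin{equation}
\E\big[\tr[Q\,T(\Delta)]^2\big]\le\alpha^N\|Q\|_2^2\,\|\Delta\|_2^2 .
\label{eq:setting}
\end{equation}

\subsection{The shot-noise term}

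For use in App.~E, we allow complex dual vectors here. We assume only that the $\bu_i$ are real unit vectors and that, conditioned on the earlier pairs $(\bu_j,\bb_j)$,
\begin{equation}
\E_i[\bb_i\bu_i^T]=I,\qquad\E_i[\bb_i\bb_i^\dagger]=G\,I .\label{eq:hyp}
\end{equation}
For outcomes $s_1,\dots,s_i$, define operators on the remaining qubits by $\rho_{[0]}=\rho$, $Q_{[0]}=Q$, and
\begin{equation}
\rho_{[i]}=\tr_i\Big[\rho_{[i-1]}\frac{I+s_i\bu_i\cdot\bt}{2}\Big]\succeq0,\qquad
Q_{[i]}=\tr_i\Big[Q_{[i-1]}\frac{I+s_i\bb_i\cdot\bt}{2}\Big].
\end{equation}
Let $\Phi_i=\sum_{s_1,\dots,s_i}\tr(\rho_{[i]})\,\|Q_{[i]}\|_2^2$. Then $\Phi_0=\|Q\|_2^2$ and $\Phi_N=\sum_\s P_\rho(\s|U)|h(\s)|^2$.

Fix $s_1,\dots,s_{i-1}$ and expand $Q_{[i-1]}=\sum_{\mu=0}^3\tau_\mu\otimes R_\mu$. Set $x=\|R_0\|_2$ and $y=(\sum_{\mu=1}^3\|R_\mu\|_2^2)^{1/2}$, so that $\|Q_{[i-1]}\|_2^2=2(x^2+y^2)$. With $\mathbf R=(R_1,R_2,R_3)$, we have $Q_{[i]}=R_0+s_i\bb_i\cdot\mathbf R$. By positivity, $\tr\rho_{[i]}=\tr\rho_{[i-1]}\,(1+s_i\mathbf r\cdot\bu_i)/2$ for a Bloch vector $|\mathbf r|\le1$ that is fixed under $\E_i$. Terms odd in $s_i$ cancel in the sum over $s_i$, and Eq.~\eqref{eq:hyp} gives
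\begin{align}
\E_i\sum_{s_i}\frac{1+s_i\mathbf r\cdot\bu_i}{2}\,\|R_0+s_i\bb_i\cdot\mathbf R\|_2^2
&=x^2+Gy^2+2\,\mathrm{Re}\,\tr(R_0^\dagger\,\mathbf r\cdot\mathbf R)\nonumber\\
&\le x^2+Gy^2+2xy\le2\beta\,(x^2+y^2).
\end{align}
In the last step, $2\beta$ is the largest eigenvalue of $\left(\begin{smallmatrix}1&1\\1&G\end{smallmatrix}\right)$. Hence $\E_i[\Phi_i]\le\beta\,\Phi_{i-1}$, and
\begin{equation}
\E\Big[\sum_\s P_\rho(\s|U)\,|h(\s)|^2\Big]\le\beta^N\|Q\|_2^2 .
\label{eq:shot}
\end{equation}

Equations~\eqref{eq:total}, \eqref{eq:setting} and \eqref{eq:shot} give $\Var[\tr(Q\hat\rho_{\sigma,Q})]\le\gamma_g\|Q\|_2^2$. Averaging over $N_U$ independent settings proves Eq.~\eqref{eq:main}.

\section{Choice of the profile}

In this appendix, we compute the entries of Table~\ref{tab}. For $g(x)=3x$ we have $L=9/5$ and $G=3$, so $\alpha=9/5$ and $\beta=1+1/\sqrt2$. For the rational profiles, define
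\begin{equation}
J=\int_0^1\frac{x^2\,dx}{x^2+\lambda^2}=1-\lambda\arctan\frac1\lambda,\qquad
H=\int_0^1\frac{x^2\,dx}{(x^2+\lambda^2)^2}=\frac1{2\lambda}\arctan\frac1\lambda-\frac1{2(1+\lambda^2)} .
\end{equation}
Then $g_\lambda(x)=x/[J(x^2+\lambda^2)]$, $G=H/J^2$, and $L=1/J-\lambda^2G$. These formulas give
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
$\lambda$&$\arctan(1/\lambda)$&$J$&$G$&$L$\\ \hline
$0.40$&$1.190290$&$0.523884$&$3.851$&$1.2927$\\
$0.46$&$1.139658$&$0.475758$&$3.650$&$1.3296$\\
$0.50$&$1.107149$&$0.446426$&$3.548$&$1.3530$
\end{tabular}
\end{center}
In all three cases $\alpha=L$. Since $\beta\le2$ exactly when $G\le11/3$, the second row proves Eq.~\eqref{eq:43}.

To minimize $\alpha$, put $t=\lambda^2/(1+3\lambda^2)\in(0,1/3)$ and
\begin{equation}
\varphi=(1+3\lambda^2)J=\int_0^1\frac{x^2\,dx}{(1-3t)x^2+t}.
\label{eq:phi}
\end{equation}
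This is a strictly convex function of $t$. At $\lambda=0.3$, $0.4$ and $0.5$ it takes the values $0.7826$, $0.7753$ and $0.7812$. It therefore has a unique minimum, at some $\lambda_*\in(0.3,0.5)$, and $\kappa=1/\varphi(\lambda_*)>1.289$.

Since $dJ/d(\lambda^2)=-H$, the minimum satisfies $3J=(1+3\lambda_*^2)H$. At this point $G=3\kappa$ and $L=(1+3\lambda_*^2)\kappa-3\lambda_*^2\kappa=\kappa$, so $\alpha=\kappa$. Conversely, for any profile, the Cauchy-Schwarz inequality gives
\begin{equation}
1\le\varphi\int_0^1g^2\,[(1-3t)x^2+t]\,dx=\varphi\Big[(1-2t)L+2t\,\frac{G-L}2\Big]\le\varphi\,\alpha ,
\end{equation}
so $\alpha\ge\kappa$. Applied to $g_{0.4}$, this shows $\kappa<1.293$. Inserting $G=3\kappa$ into Eq.~\eqref{eq:ab} then gives $\beta<2.10$.

\section{Variance bounds for MCOs}

\subsection{General MCOs}

For $g(x)=3x$, Eq.~\eqref{eq:dual} gives $\bb_i=3\bu_i$ whatever the guide. Appendix~A thus shows that $\Var[\tr(W\hat\rho_\sigma^{(r)})]\le\gamma_0\|W\|_2^2$ for \emph{every} Hermitian $W$. Consequently, the independent centered batch errors $\xi_j=\hat\rho_\sigma^{[j]}-\rho$ have a covariance operator $\mathcal C$ with $0\preceq\mathcal C\preceq(m\gamma_0/N_U)\,I$.

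We substitute $\hat\rho_\sigma^{[j]}=\rho+\xi_j$ into $\hat O_{\rm CRM}$, as in Hoeffding's analysis of U-statistics~\cite{hoeffding}. A given set of $k$ batches lies in a fraction $\binom nk/\binom mk$ of all sets of $n$ batches. Hence
\begin{equation}
\hat O_{\rm CRM}-\tr(O\rho^{\otimes n})=\sum_{k=1}^n\frac{\binom nk}{\binom mk}\sum_{|S|=k}\tr\Big[O^{(k)}\bigotimes_{j\in S}\xi_j\Big].
\end{equation}
Adding the correction in Eq.~\eqref{eq:mcoest} changes only the $k=1$ term, which becomes
\begin{equation}
\frac n{N_U}\sum_r\Big\{\tr\big[Q(\hat\rho^{(r)}_{\sigma,Q}-\rho)\big]+\tr\big[(O^{(1)}-Q)(\hat\rho^{(r)}_\sigma-\rho)\big]\Big\}.
\label{eq:first}
\end{equation}
The term belonging to a set $S$ depends only on the batches in $S$. It has zero mean over any one of them when the others are held fixed. Terms with different $S$ are therefore uncorrelated.

The summands in Eq.~\eqref{eq:first} are independent. By the triangle inequality, each has standard deviation at most $\sqrt{\gamma_g}\|Q\|_2+\sqrt{\gamma_0}\|O^{(1)}-Q\|_2$. For $|S|=k\ge2$, the trace has variance $\langle O^{(k)},\mathcal C^{\otimes k}O^{(k)}\rangle\le(m\gamma_0/N_U)^k\|O^{(k)}\|_2^2$, and there are $\binom mk$ such sets. Summing these contributions proves Eq.~\eqref{eq:mco}.

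\subsection{Trace moments}

Let $\sigma$ be a state. States have operator norm at most one, so the identity $\rho^{n-1}-\sigma^{n-1}=\sum_{j=0}^{n-2}\rho^j\Delta\,\sigma^{n-2-j}$ bounds the mismatch by $(n-1)\|\Delta\|_2$. Similarly, for the states $\rho_x=\sigma+x\Delta$ with $x\in[0,1]$,
\begin{equation}
\Big|\frac{d^2}{dx^2}\tr(\rho_x^n)\Big|=n\,\Big|\sum_{j=0}^{n-2}\tr\big(\rho_x^j\Delta\,\rho_x^{n-2-j}\Delta\big)\Big|\le n(n-1)\|\Delta\|_2^2 .
\end{equation}
The mean of $\hat p_n$ is the first-order Taylor approximation of $p_n$ at $\sigma$. Its bias is thus at most $\binom n2\|\Delta\|_2^2$. Its variance is at most $n^2\gamma_g/N_U$ by Eq.~\eqref{eq:main}. This proves Eq.~\eqref{eq:pn}.

\section{Lower bounds on the number of settings}

In this appendix, $O$ and $\Delta$ are combinations of Pauli strings of full weight, with tensors $q,\delta\in(\mathbb R^3)^{\otimes N}$. Such a $\Delta$ is traceless, so $\sigma+\Delta$ is a state whenever $|\delta|$ is at most the smallest eigenvalue of $\sigma$. Moreover,
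\begin{equation}
P_\rho(\s|U)-P_\sigma(\s|U)=2^{-N/2}\,s_1\cdots s_N\,\langle v,\delta\rangle,\qquad v=\bu_1\otimes\dots\otimes\bu_N .
\label{eq:data}
\end{equation}
Each setting thus reveals exactly one number.

Let $t$ correspond to $\lambda_*$. For a product $z=\bigotimes_i\bz_i$ of real unit vectors, define the positive definite matrix of unit trace
\begin{equation}
\Sigma_z=\bigotimes_i\big[(1-3t)\,\bz_i\bz_i^T+tI\big].
\end{equation}
Equation~\eqref{eq:phi} gives
\begin{equation}
\E\,\frac{\langle z,v\rangle^2}{v^T\Sigma_zv}
=\prod_i\E\,\frac{(\bz_i\cdot\bu_i)^2}{(1-3t)(\bz_i\cdot\bu_i)^2+t}=\kappa^{-N}.
\label{eq:key}
\end{equation}
The average may be taken over independent uniform $\bz_i$ at fixed $v$, or over independent uniform $\bu_i$ at fixed $z$.

\subsection{Unbiased single-setting estimators}

By Eq.~\eqref{eq:data}, the random part of Eq.~\eqref{eq:class} has the form $f=w_q(U)\langle v,\delta\rangle$. Unbiasedness for all small $\delta$ means $\E[w_qv]=q$. It suffices to find unit tensors $q,\delta$ with $\E[f^2]\ge c^N$. Indeed, $(\E f)^2\le1$ for unit tensors, and $\delta$ can then be scaled down until $\sigma+\Delta$ is a state.

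\emph{Pauli axes.} Here $v$ is, up to sign, one of the $3^N$ standard basis tensors. One of them, $z$, occurs with probability at most $3^{-N}$. For $q=\delta=z$, the variable $f$ has mean one and vanishes outside this event. Hence $\E[f^2]\ge3^N$.

\emph{Weights linear in $O$.} Here $w_q=\langle q,b\rangle$ for a tensor $b(U)$ with $\E[vb^T]=I$. In particular, $\E\langle b,v\rangle=3^N$. We take $q=\delta=z$ and average over uniform $\bz_i$:
\begin{equation}
\E_z\big[\langle z,b\rangle^2\langle z,v\rangle^2\big]
=b^T\Big[\bigotimes_i\frac{I+2\bu_i\bu_i^T}{15}\Big]b\ge5^{-N}\langle b,v\rangle^2 .
\end{equation}
By Jensen's inequality, the mean of the right-hand side over $U$ is at least $(9/5)^N$. Some $z$ therefore has $\E[f^2]\ge(9/5)^N$.

\emph{General weights.} Averaging Eq.~\eqref{eq:key} over the settings shows that some $z$ satisfies $\E_U[\langle z,v\rangle^2/(v^T\Sigma_zv)]\le\kappa^{-N}$. For $q=z$, the Cauchy-Schwarz inequality gives
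\begin{equation}
1=\big(\E_U[w_z\langle z,v\rangle]\big)^2\le\kappa^{-N}\,\E_U\big[w_z^2\,v^T\Sigma_zv\big].
\end{equation}
The matrix $\Sigma_z$ is a convex combination of rank-one projectors $\delta\delta^T$. For at least one of them, $\E[f^2]\ge\kappa^N$. This proves Eq.~\eqref{eq:low1}.

\subsection{Arbitrary estimators}

Let all $\bz_i=(0,0,1)^T$, so that $z$ is the tensor of $O=2^{-N/2}Z^{\otimes N}$. Then $\Sigma_z=S^{\otimes N}$ with $S=\mathrm{diag}(t,t,1-2t)$. Since $\lambda_*>0.3$, we have $1-2t<0.859$. We draw
\begin{equation}
\delta=\eta\,\big(2\epsilon\,\varsigma\,z+\xi/8\big),
\end{equation}
where $\varsigma=\pm1$ is a uniform sign and $\xi$ is an independent centered Gaussian tensor with covariance $\Sigma_z$. We show that an accurate estimator would reveal $\varsigma$, whereas the data do not.

By Markov's inequality, $\Pr(|\xi|>4)\le1/16$ and $\Pr(|\langle z,\xi\rangle|\ge8\epsilon)\le0.859^N/(64\epsilon^2)\le1/64$. Outside these two events, $|\delta|\le\eta$ and $\varsigma\langle z,\delta\rangle>\epsilon\eta$. In that case $\sigma+\Delta$ is an admissible state, and $\hat O-\tr(O\sigma)$ has the sign $\varsigma$ whenever the error is at most $\epsilon\eta$. We extend the estimator arbitrarily to data that do not come from a state. It then guesses $\varsigma$ correctly with probability at least $\frac23\cdot\frac{59}{64}$.

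Let $D$ be the total variation distance between the laws of the data for $\varsigma=\pm1$, at fixed settings. No guess succeeds with probability above $(1+\E[D])/2$, so
\begin{equation}
\E[D]\ge\frac43\cdot\frac{59}{64}-1>0.22 .\label{eq:tv}
\end{equation}

At fixed settings, the data are equivalent to the numbers $\langle v_r,\delta\rangle/(\eta\sqrt{v_r^T\Sigma_zv_r})$, $r=1,\dots,N_U$. Given $\varsigma$, they form a Gaussian vector with mean $2\epsilon\varsigma x$ and covariance $K/64$, where
\begin{equation}
x_r=\frac{\langle z,v_r\rangle}{\sqrt{v_r^T\Sigma_zv_r}},\qquad
K_{rr'}=\prod_i\mathbf w_i^{(r)}\cdot\mathbf w_i^{(r')},\qquad
\mathbf w_i^{(r)}=\frac{S^{1/2}\bu_i^{(r)}}{|S^{1/2}\bu_i^{(r)}|}.
\end{equation}
Equation~\eqref{eq:key} gives $\E|x|^2=N_U\kappa^{-N}$.

By symmetry and Eq.~\eqref{eq:phi}, $\E[\mathbf w\mathbf w^T]=\mathrm{diag}(\frac{1-p}2,\frac{1-p}2,p)$ with $p=(1-2t)/\kappa<0.859/1.289<2/3$. For $r\ne r'$, independence of the axes gives
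\begin{equation}
\E[K_{rr'}^2]=\big[p^2+(1-p)^2/2\big]^N\le2^{-N}.
\end{equation}
Since $K_{rr}=1$, Markov's inequality shows that $\|K-I\|_2\le1/2$, and hence $K^{-1}\preceq2I$, except with probability $4N_U^22^{-N}$.

Two Gaussians with means $\pm\mu$ and covariance $C$ have total variation distance $\mathrm{erf}(\sqrt{\mu^TC^{-1}\mu/2})\le\sqrt{2\mu^TC^{-1}\mu/\pi}$. When $K^{-1}\preceq2I$, we have $\mu^TC^{-1}\mu\le512\,\epsilon^2|x|^2$. Therefore
\begin{equation}
\E[D]\le4N_U^2\,2^{-N}+\frac{32}{\sqrt\pi}\,\epsilon\sqrt{N_U\kappa^{-N}} .
\end{equation}
Suppose that $N_U\le10^{-4}\kappa^N/\epsilon^2$. The second term is then below $0.181$. The first is at most $4\times10^{-8}$, because $\kappa^2/2<0.836<0.96^4$. This contradicts Eq.~\eqref{eq:tv} and proves Eq.~\eqref{eq:low2}. The bound also holds for finite $N_M$, since shots can be simulated from the exact probabilities.

\section{Guided estimation with correlated settings}

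In this appendix, we construct the estimator behind Eq.~\eqref{eq:corr}, with guide $Q=O$.

\subsection{Settings and estimator}

For each group, draw $\bx_1,\dots,\bx_N$ independently and uniformly from the unit sphere of $\mathbb C^3$. For $l=0,\dots,\ell-1$, let $\theta_l=\pi l/\ell$ and $\mathbf v_{i,l}=\mathrm{Re}(e^{-\mathrm i\theta_l}\bx_i)$, which is nonzero almost surely. The setting $U_l$ has axes $\bu_{i,l}=\mathbf v_{i,l}/|\mathbf v_{i,l}|$.

We run one sweep per group, now with complex tensors. At qubit $i$, let $\be_a$ be an orthonormal eigenbasis of the Hermitian Gram matrix $\omega_{\mu\nu}=q_\mu^\dagger q_\nu$. Put $y_a=\bx_i^T\be_a$ and
\begin{equation}
\bc_i=\frac{15}8\sum_a\frac{\bar y_a}{|y_a|}\,\be_a .
\end{equation}
Step (iii) is carried out with $\bc_i$ in place of $\bb_i$. For setting $U_l$, we form the shadow \eqref{eq:shadow} with the dual vectors $\bb_{i,l}=2e^{\mathrm i\theta_l}|\mathbf v_{i,l}|\,\bc_i$. The group estimate is the real part of the trace of $O$ against the average of these $\ell$ shadows. Finally, $\hat O$ is the mean over $N_U/\ell$ independent groups.

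\subsection{Mean and variance}

Here $\E_i$ is conditioned on $\bx_1,\dots,\bx_{i-1}$. The vector $(y_1,y_2,y_3)$ is uniform on the complex sphere. Its phases are uniform, and independent of each other and of the moduli. Each $|y_a|^2$ has density $2(1-x)$ on $[0,1]$, so $\E_i|y_a|=8/15$. Using $\bx_i^T=\sum_ay_a\be_a^\dagger$, we obtain
\begin{equation}
\E_i[\bc_i\bx_i^T]=I,\qquad\E_i[\bc_i\bar\bx_i^T]=0,\qquad\E_i[\bc_i\bc_i^\dagger]=\frac{225}{64}\,I .
\label{eq:cmom}
\end{equation}

With $\zeta=e^{2\pi\mathrm i/\ell}$, the definitions give
\begin{equation}
\bb_{i,l}\bu_{i,l}^T=\bc_i\,(\bx_i+\zeta^l\bar\bx_i)^T .\label{eq:poly}
\end{equation}
The map \eqref{eq:T} for setting $U_l$ is thus a polynomial in $\zeta^l$ of degree at most $N<\ell$. Averaging over $l$ leaves its constant term, $\overline T=\bigotimes_i(1\oplus\bc_i\bx_i^T)$. By Eq.~\eqref{eq:cmom}, $\E[\overline T]=I$, so the estimator is unbiased.

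For the setting term, define $q^{(i)}$ and $\delta^{(i)}$ as in App.~A, with $(\bc_i,\bx_i)$ in place of $(\bb_i,\bu_i)$. Then
\begin{equation}
|q^{(i)}|^2=\omega_0+\frac13\,\bc_i^\dagger\omega\,\bc_i=\omega_0+\frac{75}{64}\tr\,\omega\le\frac{75}{64}\,|q^{(i-1)}|^2,
\qquad
\E_i|\delta^{(i)}|^2=|\delta^{(i-1)}|^2 .
\end{equation}
The Cauchy-Schwarz inequality gives $\E|\tr[O\,\overline T(\Delta)]|^2\le(75/64)^N\|O\|_2^2\|\Delta\|_2^2$.

For the shot noise, fix $l$. Equations~\eqref{eq:cmom} and \eqref{eq:poly} give $\E_i[\bb_{i,l}\bu_{i,l}^T]=I$. Furthermore,
\begin{equation}
\bb_{i,l}\bb_{i,l}^\dagger=2\big[1+\mathrm{Re}(e^{-2\mathrm i\theta_l}\bx_i^T\bx_i)\big]\,\bc_i\bc_i^\dagger .
\end{equation}
The substitution $\bx_i\to\mathrm i\bx_i$ preserves the law of $\bx_i$ and the matrix $\bc_i\bc_i^\dagger$, but changes the sign of $\bx_i^T\bx_i$. The second term therefore has zero mean. Hence Eq.~\eqref{eq:hyp} holds with $G=225/32$, and Eq.~\eqref{eq:shot} applies with $\beta<3.6$.

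Given the $\bx_i$, the shots in different settings are independent. Taking a real part does not increase a variance. The group estimate thus has variance at most
\begin{equation}
\|O\|_2^2\Big[\Big(\frac{75}{64}\Big)^N\|\Delta\|_2^2+\frac{3.6^N}{\ell N_M}\Big].
\end{equation}
Dividing by the number $N_U/\ell$ of groups proves Eq.~\eqref{eq:corr}.

\end{document}
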